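\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The Bennett--Gilbert conjecture]{The sets on which the
Bennett--Gilbert conjecture holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a closed ideal of the algebra $A^+$ of absolutely convergent
Taylor series. Bennett and Gilbert conjectured that $I$ is determined by its
inner factor and by the closed ideal which it generates in the Wiener algebra
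of the circle $\Gamma$. Esterle, Strouse and Zouakia gave a sufficient
condition on the boundary zeros of $I$, and Esterle gave counterexamples. We
determine all closed sets $E\subseteq\Gamma$ such that the conjecture holds
for every ideal whose boundary zeros lie in $E$. They are the sets of
uniqueness for a class of holomorphic functions. Every other closed set
carries a counterexample which is a principal ideal. In particular, the
conjecture holds on the symmetric Cantor set of ratio $\xi$ if and only if
$1/\xi$ is a Pisot number.
\end{abstract}

\maketitle

\section{Introduction}

Write $D$ for the open unit disk, $\Gamma$ for its boundary, and $H^\infty$
and $N^+$ for the bounded holomorphic functions and the Smirnov class on $D$.
The Wiener algebra $A=A(\Gamma)$ has the norm $\|f\|_A=\sum|\hat f(n)|$. Its
elements with no negative frequencies form the algebra $A^+$, and we regard
them as functions on $\overline D$. To a closed ideal $I\ne\{0\}$ of $A^+$ one
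attaches its set of common zeros $h(I)\subseteq\overline D$, the greatest
common inner divisor $S_I$ of its elements, and the closed ideal $I^A$ which
it generates in $A$. Bennett and Gilbert \cite{BG} proposed the following
description.

\begin{conjecture}
$I=I^A\cap S_IH^\infty$.
\end{conjecture}

We call a closed set $E\subseteq\Gamma$ a \emph{Bennett--Gilbert set} if
Conjecture~1 holds for every nonzero closed ideal $I$ with
$h(I)\cap\Gamma\subseteq E$. Countable closed sets have this property, by
Kahane \cite{Ka} and Bennett--Gilbert \cite{BG}. For other algebras see
\cite{TW,Pe}.

A nonempty closed set $F\subseteq\Gamma$ is a \emph{Carleson set} if
$\log\dist(\cdot,F)$ is integrable on $\Gamma$. For such a set, $J_0^+(F)$
denotes the closure in $A^+$ of the functions in $A^+\cap C^\infty(\Gamma)$
which vanish to infinite order on $F$. Esterle, Strouse and Zouakia
\cite{ESZ,ESZ2} proved that $E$ is a Bennett--Gilbert set if its perfect part
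lies in a Carleson set $F$ such that $J_0^+(F)$ is $w^*$-dense in
$A^+=(c_0)^*$. They verified this hypothesis for the symmetric Cantor sets
\[
E_\xi=\Big\{\exp\Big(2\pi i(1-\xi)\sum_{j\ge1}\epsilon_j\xi^{j-1}\Big):
\epsilon_j\in\{0,1\}\Big\},\qquad 0<\xi<\tfrac12,
\]
when $1/\xi$ is an integer. In the other direction, Esterle \cite{Es} (see
also \cite[\S4]{ESZ}) found counterexamples to Conjecture~1 on suitable
Kronecker subsets of Carleson sets of multiplicity.

The aim of this paper is to identify the Bennett--Gilbert sets among all
closed sets. Let $X(E)$ be the space of functions $\Psi$, holomorphic on the
complement of $E$ in the Riemann sphere, such that
\[
\Psi|_D\in N^+,\qquad \Psi(z)=\sum_{n\ge1}c_nz^{-n}\quad(|z|>1),\qquad
c_n\to0 .
\]
A closed ideal is \emph{principal} if it has the form $[f]=\overline{fA^+}$.
Our main result is the following.

\begin{theorem}\label{main}
For a closed set $E\subseteq\Gamma$ the following are equivalent.
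\begin{itemize}
\item[(a)] $E$ is a Bennett--Gilbert set.
\item[(b)] Conjecture~$1$ holds for every nonzero principal ideal $I$ with
$h(I)\cap\Gamma\subseteq E$.
\item[(c)] $E$ is a countable union of Carleson sets $F_n$ such that each
$J_0^+(F_n)$ is $w^*$-dense in $A^+$.
\item[(d)] $X(E)=\{0\}$.
\end{itemize}
\end{theorem}

The sufficiency of (c) follows from the results of \cite{ESZ,ESZ2} by a
category argument. The work lies in its necessity, which has two parts. The
first is the converse of the theorem of Esterle, Strouse and Zouakia. The
second deals with sets which cannot be reached from Carleson sets.

\begin{theorem}\label{conv}
Let $F$ be a Carleson set such that $J_0^+(F)$ is not $w^*$-dense in $A^+$.
Then Conjecture~$1$ fails for a principal ideal $I$ with $h(I)\cap\Gamma=F$.
\end{theorem}

\begin{theorem}\label{large}
A closed subset of $\Gamma$ which is not a countable union of Carleson sets
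contains a Carleson set $F$ such that $J_0^+(F)$ is not $w^*$-dense in $A^+$.
\end{theorem}

For porous sets, (d) becomes a uniqueness property for distributions
(Theorem~\ref{porous}), and this settles the case of all the sets $E_\xi$.

\begin{theorem}\label{pisot}
$E_\xi$ is a Bennett--Gilbert set if and only if $1/\xi$ is a Pisot number.
For all other $\xi$, Conjecture~$1$ fails for a principal ideal $I$ with
$h(I)\cap\Gamma=E_\xi$.
\end{theorem}

Esterle's examples already show that $E_\xi$ is not a Bennett--Gilbert set
when $1/\xi$ is not a Pisot number. What Theorem~\ref{pisot} adds is the case
of irrational Pisot numbers, and the last assertion. Esterle's ideals have
$S_I=1$, whereas ours have a nontrivial inner factor. We do not decide on
which sets there is a counterexample with $S_I=1$.

\section{Duality and division ideals}

Let $m$ be normalized Lebesgue measure on $\Gamma$. Let $PM$ be the space of
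distributions $T$ with $\|T\|_{PM}=\sup|\hat T(n)|<\infty$, and $PF$ the
subspace on which $\hat T(n)\to0$ as $|n|\to\infty$. We use constantly that
\[
\|fT\|_{PM}\le\|f\|_A\|T\|_{PM},\qquad
\|T\|_{PM}\le\|T\|_{L^1}\le\|T\|_\infty .
\]
Let $P_+$ and $P_-$ be the projections on the frequencies $n\ge0$ and $n<0$,
and put $PM^+=P_+PM$ and $PF^-=P_-PF$. The pairing
$\langle f,\psi\rangle=\widehat{f\psi}(-1)$ identifies $A^+$ with the dual of
$PF^-$, and $\psi\perp[f]$ if and only if $f\psi\in PM^+$.

For $f\in A^+$ put $I(f)=\{a\in A^+:af\in I\}$. We use the following results,
in the form given in \cite[Theorem 2.1(i), Lemma 3.1, Theorem 2.2(i)]{ESZ};
see also \cite{ESZ2}.

\begin{theorem}[Esterle--Strouse--Zouakia]\label{esz}
Let $I$ be a nonzero closed ideal of $A^+$.
\begin{itemize}
\item[(i)] For $f\in A^+\cap S_IH^\infty$, the set $h(I(f))$ lies in
$h(I)\cap\Gamma$, and the singular measure of $S_{I(f)}$ gives no mass to any
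Carleson set.
\item[(ii)] For $f\in A^+\cap I^A$, the ideal $I(f)$ is $w^*$-closed.
\item[(iii)] If $S_I=1$ and $h(I)$ lies in a Carleson set $F$, then $I$
contains $J_0^+(F)$.
\end{itemize}
\end{theorem}

Given a Carleson set $F$, we write $d(\zeta)$ for the distance from $\zeta$
to $F$ along $\Gamma$. We write $g$ for an outer function in
$A^+\cap C^\infty(\Gamma)$ which vanishes to infinite order on $F$ and has no
other zero; such a function exists \cite{Ca,TW}. By (iii), $J_0^+(F)=[g]$.

The next lemma is a duality of a familiar kind (compare \cite{TW,At,Es}). We
prove it because we need the estimates.

\begin{lemma}\label{dual}
Let $F$ be a Carleson set and $\psi\in PF^-$. Then $\psi\perp J_0^+(F)$ if
and only if $\Psi(z)=\sum_{n<0}\hat\psi(n)z^n$, $|z|>1$, extends to an
element of $X(F)$. In this case $\psi$ is smooth off $F$, and
\begin{equation}\label{growth}
|\psi|\le Cd^{-2},\qquad|\psi'|\le Cd^{-4}\qquad\text{on }\Gamma\setminus F.
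\end{equation}
In particular, $J_0^+(F)$ is $w^*$-dense if and only if $X(F)=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $G=g\psi\in PM^+$. The coefficients
$\hat G(n)=\sum_{k>n}\hat g(k)\hat\psi(n-k)$ decrease rapidly as
$n\to+\infty$, so $G\in A^+\cap C^\infty$ and $\psi=G/g$ off $F$. Thus $\Psi$
extends continuously to $\Gamma\setminus F$, and by Morera's theorem the
function $G/g\in N^+$ continues it into $D$.

Conversely, let $\Psi\in X(F)$. Fix $\zeta\in\Gamma\setminus F$ and put
$d=d(\zeta)$ and $\Phi(w)=\Psi(\zeta e^{iw})$ for $|w|<d$. Then
$\log|\Phi(w)|\le C/|\operatorname{Im}w|$. By Domar's theorem \cite{Do}, a
subharmonic function on $D$ which is at most $1/|\operatorname{Im}w|$ is at
most an absolute constant on $|w|\le1/2$. After scaling, this gives
$\log|\Phi|\le C/d$ for $|w|\le d/2$.

Put $\eps=d^2/100$ and consider the half disk $|w+i\eps|<d/4$,
$\operatorname{Im}w>-\eps$. On its diameter $|\Phi|\le C/\eps$, since
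$\hat\psi$ is bounded. At points with $|w|<\eps$ its circular side has
harmonic measure at most $C\eps/d\le Cd$. Hence $|\Phi|\le Cd^{-2}$ for
$|w|<\eps$. With Cauchy's estimate this proves \eqref{growth}. It also shows
that $|\Psi(r\zeta)|\le Cd(\zeta)^{-2}$ for all $r\ge1$. By dominated
convergence the distribution $g\psi$ is the bounded function $g\Psi|_\Gamma$.
This is the boundary function of $g\Psi|_D\in N^+$, so $g\psi\in PM^+$.
\end{proof}

\section{When the condition holds}

\begin{proposition}\label{suff}
In Theorem~\ref{main}, {\rm(c)} implies {\rm(a)} and {\rm(d)}.
\end{proposition}

\begin{proof}
The set $E$ has measure zero, so it is totally disconnected. By Baire's
theorem, every nonempty closed set $\Sigma\subseteq E$ therefore has a
nonempty relatively clopen subset $Z$ contained in some $F_n$.

Let $h(I)\cap\Gamma\subseteq E$ and $f\in I^A\cap S_IH^\infty$. We must show
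that $K=I(f)$ is all of $A^+$. By Theorem~\ref{esz}, $K$ is $w^*$-closed and
$h(K)\subseteq E$. The singular measure of $S_K$ is carried by $h(K)$ and
vanishes on each $F_n$, so $S_K=1$. If $K\ne A^+$, choose $Z$ as above for
$\Sigma=h(K)$. The functional calculus in $A^+/K$ gives $e\in A^+$ with
$e(1-e)\in K$, $e=1$ on $Z$ and $e=0$ on $h(K)\setminus Z$. The $w^*$-closed
ideal $K(e)=I(fe)$ contains $K$ and $1-e$. So its inner factor is $1$ and its
common zeros lie in $Z$. It therefore contains $J_0^+(F_n)$, and equals
$A^+$. Thus $e\in K$, which is absurd. This proves (a).

Suppose now that $0\ne\Psi\in X(E)$. Let $\Sigma$ be its set of singular
points, which is nonempty by Liouville's theorem, and choose $Z$ as above.
Cauchy's formula gives $\Psi=\Psi_1+\Psi_2$, where $\Psi_1\ne0$ is
holomorphic off $Z$, $\Psi_2$ is holomorphic off $\Sigma\setminus Z$, and both
vanish at infinity. We have $|\Psi_1|\le|\Psi|+C$, so $\Psi_1|_D\in N^+$. Let
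$\psi,\psi_1$ be the exterior boundary distributions of $\Psi,\Psi_1$. If
$\chi$ is smooth, equal to $1$ near $Z$ and to $0$ near $\Sigma\setminus Z$,
then $\psi_1-\chi\psi$ is smooth. Hence $\psi_1\in PF^-$ and
$\Psi_1\in X(F_n)$, contrary to Lemma~\ref{dual}.
\end{proof}

\section{When the condition fails on a Carleson set}

Theorem~\ref{conv} comes from a factorization. Modulo $PM^+$, the
distribution $\psi$ can be divided by a function which vanishes exactly on
$F$, although $F$ contains all the singularities of $\psi$.

\begin{proposition}\label{fact}
Let $F$ be a Carleson set, and let $\psi\in PF$ be smooth off $F$ and satisfy
\eqref{growth}. There exist $f\in J_0^+(F)$ with no zero on
$\Gamma\setminus F$, and $T\in PM$, such that $fT-\psi\in PM^+$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{conv}]
Choose $0\ne\psi\in PF^-$ with $g\psi\in PM^+$. By Lemma~\ref{dual} the
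proposition applies. Put $I=[fg]$, so that $h(I)\cap\Gamma=F$. Since $g$ is
outer, $f\in S_IH^\infty$. The closed ideal $I^A$ of the regular algebra $A$
has zero set $F$, so it contains every element of $A$ vanishing near $F$. The
function $g$ is a $C^1$ limit of such elements, so $f\in[g]\subseteq I^A$.

On the other hand, $\{a\in A^+:aT\in PM^+\}$ is a closed ideal. It contains
$fg$, because $fgT=g\psi+g(fT-\psi)$. It does not contain $f$, because
$P_-(fT)=\psi\ne0$. Hence $f\notin I$.
\end{proof}

We shall use Carlson's inequality for Lipschitz functions,
\begin{equation}\label{carlson}
\|\phi\|_A\le\|\phi\|_{L^2}+C\big(\|\phi\|_{L^2}\|\phi'\|_{L^2}\big)^{1/2},
\end{equation}
and the classical functions with quadratic phase. For $n,N\ge1$ put
\[
w_n(e^{it})=e^{int^2}\quad(|t|\le\pi),\qquad
\gamma_{n,N}(z)=n^{-1/2}w_n(z^N).
\]
The next lemma expresses the fact that functions vanishing near $F$ still
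detect the full norm of a multiplier. This idea goes back to Rosenthal's work
on approximate identities \cite{Ros}.

\begin{lemma}\label{chirp}
There is an absolute constant $C_0$ with the following properties.
\begin{itemize}
\item[(i)] For $\phi\in A$ and all $n,N$,
\[
\|\phi/\gamma_{n,N}\|_{PM}\le
C_0\Big(\|\phi\|_{PM}+\sum_{|j|\ge N/2}|\hat\phi(j)|\Big).
\]
\item[(ii)] Given $N$ and a compact set $W\subseteq\Gamma\setminus F$, there
is $\rho\in C_c^\infty(\Gamma\setminus F)$, with $0\le\rho\le1$ and $\rho=1$
on $W$, such that $\|\rho\gamma_{n,N}\|_A\le C_0$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Van der Corput's lemma gives $\|\overline{w_n}\|_{PM}\le Cn^{-1/2}$. So
$1/\gamma_{n,N}$ has uniformly bounded coefficients, supported in
$N\mathbb Z$. A residue class modulo $N$ contains at most one $j$ with
$|j|<N/2$, and (i) follows.

By \eqref{carlson}, $\|\gamma_{n,N}\|_A=n^{-1/2}\|w_n\|_A\le C$. Since
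$m(F)=0$, we can choose $\rho$ with $\|1-\rho\|_{L^2}\le N^{-1/2}$. Then
\eqref{carlson} gives
$\limsup_n\|(1-\rho)\gamma_{n,N}\|_A\le CN^{1/2}\|1-\rho\|_{L^2}\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fact}]
We cut $\psi$ into smooth pieces $\Delta_k$ and factor each of them as
$u_kT_k$, with $u_k$ very small in the uniform norm. The function $f$ will be
close to $y+\sum u_k$. Here $y$ dominates the $u_k$ pointwise on the supports
of the $\Delta_k$, which lets us divide out the cross terms. Its frequencies
are so high that each $yT_k$ is almost in $PM^+$. Constants $C$ do not depend
on the indices $i,k$.

\medskip\noindent\emph{Step 1. A partition of $\Gamma\setminus F$.}
Divide $\Gamma\setminus F$ into closed arcs $Q_i$, $i\ge1$, with disjoint
interiors and lengths $\ell_i\le1/4$, such that
$\ell_i\le\dist(Q_i,F)\le C\ell_i$. Adjacent arcs have comparable lengths.
Centre a closed \emph{junction arc} of length $\min(\ell_i,\ell_j)^7$ at the
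common endpoint of any two adjacent arcs $Q_i,Q_j$. Let $\Omega$ be the open
set obtained by removing $F$ and all junction arcs from $\Gamma$.

Choose a smooth partition of unity $(\beta_i)$ on $\Gamma\setminus F$ such
that $\beta_i$ is monotone on the two junction arcs of $Q_i$, equals the
indicator of $Q_i$ elsewhere, and satisfies $|\beta_i'|\le C\ell_i^{-7}$. By
\eqref{carlson}, $\|\beta_i\|_A\le C\ell_i^{-3/2}$, and
$\|\beta_ig\|_A=O(\ell_i^p)$ for every $p$. Put $\eta_i=\ell_i^3$. After
multiplying $g$ by a small constant we have
\begin{equation}\label{beta}
\sum_i\eta_i\|\beta_i\|_A<\infty,\qquad\|g\|_A\le1,\qquad
\|\beta_ig\|_A\le\eta_i^3/2 .
\end{equation}
Choose also a smooth $\theta:\Gamma\setminus F\to[0,1]$ which equals $1$ near
each junction arc and vanishes outside the doubled junction arcs. Then
$m(Q_i\cap\supp\theta)\le C\ell_i^7$. We write $\theta\psi$ for the pointwise
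product on $\Gamma\setminus F$. By \eqref{growth},
\begin{equation}\label{int}
\int_\Gamma\big(|\theta\psi|+|g|\big)\,d^{-3}\,dm<\infty .
\end{equation}

\medskip\noindent\emph{Step 2. A decomposition of $\psi$.}
Let $\chi_1=1$. For $k\ge2$ let $\chi_k:\Gamma\to[0,1]$ be smooth, equal to
$1$ near $F$ and to $0$ where $d\ge1/k$. Put
$\eps_k=2^{-k}/\|\chi_k\|_A\le2^{-k}$. We claim that
\begin{equation}\label{dec}
\psi=\theta\psi+\sum_{k\ge1}\Delta_k,\qquad
\Delta_k\in C_c^\infty(\Omega),\qquad\|\Delta_k\|_{PM}\le C\eps_k^2,
\end{equation}
with $\chi_k=1$ on $W_k=\supp\Delta_k$.

For small $\delta>0$ let $\psi_\delta$ be the convolution of $\psi$ with a
standard mollifier of width $\delta^5$. Then
$\|\psi_\delta\|_\infty\le C\delta^{-5}$, and $\psi_\delta\to\psi$ in $PM$
because $\psi\in PF$. Take smooth functions $\sigma,\tau:\Gamma\to[0,1]$ as
follows: $\sigma=1$ where $d\le\delta$ and $\sigma=0$ where $d\ge2\delta$,
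while $\tau=0$ near $F$ and $\tau=1$ off a set of measure $\delta^6$. Put
\[
\phi_\delta=(1-\theta)\big((1-\sigma)\psi+\sigma\tau\psi_\delta\big)
\in C_c^\infty(\Omega).
\]
Then
\[
\phi_\delta+\theta\psi-\psi_\delta=(1-\sigma)(\psi-\psi_\delta)
+\sigma\theta\psi-\sigma\big(1-(1-\theta)\tau\big)\psi_\delta .
\]
In $L^1$ the first term is $O(\delta)$ by \eqref{growth}, and the second is
$o(1)$ by \eqref{int}. The third is $O(\delta)$, because it vanishes off a set
of measure $O(\delta^6)$. Hence $\phi_\delta\to\psi-\theta\psi$ in $PM$. Also
$\phi_\delta=(1-\theta)\psi$ where $d\ge2\delta$. So the claim holds with
$\Delta_1=\phi_{\delta_1}$ and $\Delta_k=\phi_{\delta_k}-\phi_{\delta_{k-1}}$,
if $\delta_k$ decreases to $0$ fast enough. Note that a compact subset of
$\Gamma\setminus F$ meets only finitely many $W_k$.

\medskip\noindent\emph{Step 3. Factoring the pieces.}
Put
\[
K_k=1+\sum_{i:\,Q_i\cap W_k\ne\emptyset}\frac{2\|\beta_i\|_A}{\eta_i},\qquad
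s_k=\frac{\eps_k^2}{K_k^3(1+\|\Delta_k\|_\infty)},
\]
so that $K_ks_k\le1/4$. Write $\|\phi\|_*=\|\phi\|_A+\|\phi'\|_{L^2}$. For
Lipschitz $\phi$ we have
\begin{equation}\label{shift}
\|P_-(z^M\phi)\|_*\to0\qquad(M\to+\infty).
\end{equation}
We construct inductively Lipschitz functions
\[
u_k=\eps_kz^M\chi_k\rho\,\gamma_{n,N},\qquad
T_k=\frac{\Delta_k}{\eps_kz^M\gamma_{n,N}},
\]
where $N,\rho,n,M$ depend on $k$ and $\rho=1$ on $W_k$. Thus
$u_kT_k=\Delta_k$. With $v_k=\sum_{j<k}u_j$, we require that
\begin{gather}
\sum_{p\ge0}K_k^p\|v_k^pT_k\|_{PM}\le C\eps_k,\label{u1}\\
|u_k|\le2^{-k}s_j\ \text{ on }W_j\quad(j\ge1),\qquad
\|u_kT_j\|_\infty\le2^{-k}s_j\quad(j<k),\label{u2}\\
\|u_k\|_A\le C_02^{-k},\qquad\|P_-(u_k/g)\|_*\le2^{-k-1}.\label{u3}
\end{gather}

Suppose that $u_1,\dots,u_{k-1}$ have been chosen. Then $v_k$ is Lipschitz
and $|v_k|\le s_k$ on $W_k$. Hence
\[
\sum_{p\ge0}K_k^p\|v_k^p\Delta_k\|_{PM}
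\le\|\Delta_k\|_{PM}+2K_ks_k\|\Delta_k\|_\infty\le C\eps_k^2 .
\]
Moreover, for this fixed $k$, \eqref{carlson} gives
$\|v_k^p\Delta_k\|_A=O(ps_k^p)$ as $p\to\infty$. So
$\sum_pK_k^p\|v_k^p\Delta_k\|_A<\infty$, and we can fix $N$ such that
\[
\sum_{p\ge0}K_k^p\sum_{|j|\ge N/2}\big|\widehat{v_k^p\Delta_k}(j)\big|
\le\eps_k^2 .
\]
By Lemma~\ref{chirp}(i), \eqref{u1} now holds for all $n$ and $M$. Next
choose $\rho$ by Lemma~\ref{chirp}(ii), with $W=W_k$. Its support meets
finitely many $W_j$, and $|u_k|\le n^{-1/2}$. So for $n$ large, \eqref{u2} and
the first part of \eqref{u3} hold for all $M$. Finally choose $M$ by
\eqref{shift}.

\medskip\noindent\emph{Step 4. The function $f$.}
Put $y_i=\eta_i\beta_iz^{L_i}$, where $L_i$ is so large that
\begin{equation}\label{y}
\|P_-(y_i/g)\|_*\le2^{-i-2}\eta_i,\qquad
\sum_k\|P_-(y_iT_k/g)\|_A\le2^{-i}.
\end{equation}
This is possible by \eqref{shift}, since the last sum has finitely many
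nonzero terms. For complex numbers $\omega_i$ with $1\le|\omega_i|\le2$ put
\begin{gather*}
y=\sum_i\omega_iy_i,\qquad u=\sum_ku_k,\qquad
r=\sum_i\omega_iP_-(y_i/g)+\sum_kP_-(u_k/g),\\
f=y+u-gr=\sum_i\omega_i\,gP_+(y_i/g)+\sum_kgP_+(u_k/g).
\end{gather*}
All these series converge absolutely in $A$. We have $\|r\|_*\le1$, and the
last expression shows that $f\in[g]=J_0^+(F)$. The series for $y$ and $u$ are
locally finite on $\Gamma\setminus F$, so $f$ is locally absolutely continuous
there.

Let the $\omega_i$ be independent and uniformly distributed in the annulus.
The arcs $B_i=\{\beta_i\ge1/2\}$ cover $\Gamma\setminus F$. On $B_i$ the
function $e_i=gP_+(y_i/g)$ satisfies $|e_i|\ge\eta_i/4$, by \eqref{y}. There
we can write $f=e_i(\omega_i-c_i)$, where the function $c_i$ is absolutely
continuous and does not depend on $\omega_i$. The range of $c_i$ is a
rectifiable curve, so it has area zero. Hence, almost surely, $f$ has no zero
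on $\Gamma\setminus F$. Also $\EE|\omega_i-c|^{-1}$ is bounded uniformly in
$c\in\mathbb C$, so $\EE|f|^{-1}\le Cd^{-3}$. By \eqref{int} we can fix the
$\omega_i$ so that
\begin{equation}\label{f}
f\ne0\ \text{ everywhere on }\Gamma\setminus F,\qquad
(|\theta\psi|+|g|)/|f|\in L^1 .
\end{equation}

\medskip\noindent\emph{Step 5. The pseudomeasure $T$.}
Put $H=y-gr$, so that $f=H+u$. By \eqref{beta}, the function
$\omega_i\eta_iz^{L_i}-\beta_igr$ has an inverse $b_i$ in $A$ with
$\|b_i\|_A\le2/\eta_i$. On $\Omega\cap Q_i$ we have $b_i=1/H$. Consequently
$1/H$ agrees on $W_k$ with an element of $A$ of norm at most $K_k$, namely a
finite sum of terms $\beta_ib_i$. Similarly $gr/H$ and $gr/H^2$ agree on
$\Omega$ with
\[
a_1=\sum_i\beta_igr\,b_i\qquad\text{and}\qquad a_2=\sum_i\beta_igr\,b_i^2,
\]
which belong to $A$ by \eqref{beta}.

Let $R_k=(yT_k+\Delta_k)/f$, a continuous function supported in $W_k$. We
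claim that $\|R_k\|_{PM}\le C\eps_k$. Write $v=v_k$ and $w=\sum_{j>k}u_j$. On
$W_k$ we have $|H|\ge1/K_k$, and \eqref{u2} gives
$|u|,|v|,|wT_k|\le s_k\le1/(4K_k)$. From $f=H+v+u_k+w$ and $u_kT_k=\Delta_k$
we obtain, on $W_k$,
\[
R_k=\frac{yT_k}{H+v}+\frac{(v-gr)\Delta_k-ywT_k}{(H+u)(H+v)} .
\]
The first term is $(1+a_1)\sum_{p\ge0}(-1/H)^pv^pT_k$. By \eqref{u1} its norm
in $PM$ is at most $C\eps_k$. The second term differs from
$-gr\Delta_k/H^2=-a_2\Delta_k$ by a function of modulus at most
\[
CK_k^3s_k(1+\|\Delta_k\|_\infty)=C\eps_k^2 .
\]
By \eqref{dec}, $\|a_2\Delta_k\|_{PM}\le C\eps_k^2$. This proves the claim.

By \eqref{y}, the series $q=\sum_kP_-(yT_k/g)$ converges in $A$. By the claim
and \eqref{f},
\[
T=\sum_kR_k+\frac{\theta\psi-gq}{f}
\]
belongs to $PM$. Finally, \eqref{dec} gives
\[
fT=\sum_k(yT_k+\Delta_k)+\theta\psi-gq=\psi+\sum_kgP_+(yT_k/g).
\]
The last series converges in $PM$, and its terms belong to $PM^+$.
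\end{proof}

\section{When the set is too large}

In this section $|Q|=m(Q)$. If $V$ is a finite union of arcs, with components
$Q$, its entropy is $\kappa(V)=\sum|Q|\log(1/|Q|)$. For a nonempty finite set
$G$, the quantity $\kappa(\Gamma\setminus G)$ differs by an absolute constant
from $\int\log(1/\dist(\cdot,G))\,dm$. So, by monotone convergence, the
closure of an increasing union of finite sets $G_k$ is a Carleson set if and
only if $\kappa(\Gamma\setminus G_k)$ is bounded.

For a positive measure $\nu$ of finite support put
\[
S_\nu(z)=\exp\Big(-\int\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big),\qquad
I_\nu=A^+\cap S_\nu H^\infty,
\]
and let $M_\nu=\{\psi\in PF^-:\psi\perp I_\nu\}$. A function $f\in A^+$ lies
in $I_\nu$ if and only if $fP_-\overline{S_\nu}\in PM^+$. Hence $I_\nu$ is
$w^*$-closed, $M_\nu\ne\{0\}$ when $\nu\ne0$, and
\begin{equation}\label{distance}
\dist(\psi,M_\nu)=\sup\{|\langle f,\psi\rangle|:f\in I_\nu,\ \|f\|_A\le1\}
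\qquad(\psi\in PF^-).
\end{equation}

The next lemma removes a fixed proportion of the mass of an atom, at a
proportional cost in entropy. The comparison of singular mass with entropy is
in the spirit of Korenblum \cite{Ko} and Roberts \cite{Rob}. Random
singularities were used by Kozma and Olevskii \cite{KO} to produce unbounded
holomorphic functions with small coefficients.

\begin{lemma}\label{atom}
Let $E$ be closed and $x\in E$. Suppose that $E\cap U$ is not a Carleson set
for any closed arc $U$ centred at $x$. Given $a>0$, there are such arcs $U_n$
shrinking to $x$, finite sets $G_n\subseteq E\cap U_n$ containing $x$, and
positive measures $\nu_n$ on $G_n$, such that
\begin{itemize}
\item[(i)] $\kappa(U_n\setminus G_n)\to\frac8{193}a$ and
$\|\nu_n\|\to\frac{192}{193}a$;
\item[(ii)] if $f_n\in I_{\nu_n}$ and $\|f_n\|_A\le1$, then every $w^*$
cluster point of $(f_n)$ belongs to $I_{a\delta_x}$.
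\end{itemize}
\end{lemma}

\begin{proof}
Put $b=8a/193$ and let $U$ be a small arc centred at $x$, with $|U|\le1/4$.
Starting from $G=\{x\}$, add the points of a dense sequence in $E\cap U$ one
at a time. The entropy $\kappa=\kappa(U\setminus G)$ is initially less than
$b$. It increases by at most $|U|\log2$ at each step, and it is unbounded. So
we can stop with $b\le\kappa\le b+|U|$.

For each component $Q$ of $U\setminus G$ choose an endpoint $x_Q\in G$. Let
$t_Q$ be independent Gamma variables with scale $1$ and shape
$\lambda_Q=\log(1/|Q|)$. Their mean and variance equal $\lambda_Q$, and
\begin{equation}\label{gamma}
|\EE e^{i\omega t_Q}|=(1+\omega^2)^{-\lambda_Q/2}\le|Q|
\qquad(\omega\in\mathbb R,\ |\omega|\ge3).
\end{equation}
Put $\nu=24\sum_Qt_Q|Q|\delta_{x_Q}$. Its mass has mean $24\kappa$ and
variance at most $24^2|U|\kappa$. Let $O$ be the outer function with $O(0)>0$
whose modulus is $|Q|^{-1/8}$ on each $Q$ and $1$ off $U$. We claim that
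\begin{equation}\label{random}
\EE\|O\overline{S_\nu}\|_{PM}\le C,
\end{equation}
where $C$ is an absolute constant.

Let $\phi_j$ equal $O\overline{S_\nu}$ on the arcs $Q$ with
$2^{-j-1}<|Q|\le2^{-j}$, and $0$ elsewhere. Then
\[
\|\phi_j\|_{PM}^4\le\sum_n|\hat\phi_j(n)|^4
=\int\phi_j(z_1)\overline{\phi_j(z_2)}\,\overline{\phi_j(z_3)}\phi_j(z_4).
\]
The integral is taken with respect to the Haar probability measure of the
group $\{z_1z_4=z_2z_3\}\subseteq\Gamma^4$, under which the $z_l$ are pairwise
independent. The integrand has modulus at most $2^{(j+1)/2}$.

Let $z_1$ lie in an arc $Q$ of the above size. The quadruples for which one of
$z_2,z_3,z_4$ is within normalized distance $8|Q|$ of $x_Q$ have total measure
at most $48\cdot2^{-j}$. For the other quadruples write
$z_l=x_Qe^{2\pi is_l}$ with $|s_l|\le1/2$. Since
$(x_Q+z_l)/(x_Q-z_l)=i\cot\pi s_l$, the variable $t_Q$ enters the integrand
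only through a factor $e^{i\omega t_Q}$, where
\begin{align*}
|\omega|&=24|Q|\,\big|\cot\pi s_1-\cot\pi s_2-\cot\pi s_3+\cot\pi s_4\big|\\
&\ge24|Q|\Big(\frac1{4|Q|}-\frac3{8\pi|Q|}\Big)>3 .
\end{align*}
By independence and \eqref{gamma}, the expectation of the integrand has
modulus at most $2^{(j+1)/2}2^{-j}$ at these quadruples. Thus
$\EE\|\phi_j\|_{PM}^4\le C2^{-j/2}$, and $\EE\|\phi_j\|_{PM}\le C2^{-j/8}$.
Since $|O\overline{S_\nu}|=1$ off $U$, summation over $j$ gives
\eqref{random}.

Now let $U=U_n$ shrink to $x$. By the inequalities of Markov and Chebyshev we
can fix the $t_Q$ so that $\|O_n\overline{S_{\nu_n}}\|_{PM}\le2C$ and
$\|\nu_n\|\to24b$. This gives (i). The positive measures
$\nu_n+\log|O_n|\,dm$ are carried by $U_n$, and their masses tend to
$24b+b/8=a$. Hence $O_n/S_{\nu_n}\to1/S_{a\delta_x}$ pointwise in $D$.

If $f_n$ is as in (ii), then $f_nO_n/S_{\nu_n}$ belongs to $H^\infty$ and has
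boundary function $f_nO_n\overline{S_{\nu_n}}$. So its Taylor coefficients are
bounded by $2C$. A cluster point $f$ therefore satisfies
\[
|f(rx)|\le\frac{2C}{1-r}\exp\Big(-a\frac{1+r}{1-r}\Big)\qquad(0\le r<1).
\]
Pass to the variable $w=(x+z)/(x-z)$ in the right half plane. For $0<a'<a$
the function $e^{a'w}f$ is of exponential type, and it is bounded on the
imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of
principle it is bounded in both quadrants, and hence bounded by
$\|f\|_\infty$. Letting $a'\to a$ gives $f\in I_{a\delta_x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Remove from the given set $E$ all open arcs $U$ such that $E\cap U$ is covered
by countably many Carleson sets. The removed part of $E$ is itself covered by
countably many Carleson sets. So the remaining closed set $E_0$ is nonempty,
and it satisfies the hypothesis of Lemma~\ref{atom} at each of its points.

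We construct increasing finite sets $F_k\subseteq E_0$, nonzero positive
measures $\mu_k$ on $F_k$, and $\psi_k\in M_{\mu_k}$, such that
\begin{gather*}
\|\mu_{k+1}\|\le0.999\|\mu_k\|,\qquad
\|\psi_{k+1}-\psi_k\|_{PM}\le2^{-k-2},\\
\kappa(\Gamma\setminus F_{k+1})\le\kappa(\Gamma\setminus F_k)+\|\mu_k\| .
\end{gather*}
Start with $F_0=\{x_0\}$, $\mu_0=\delta_{x_0}$ and any $\psi_0\in M_{\mu_0}$ of
norm $1$. At stage $k$ apply Lemma~\ref{atom} to each atom of $\mu_k$. Let
$G_n$ be the union of the resulting sets and $\nu_n$ the sum of the resulting
measures. Then $\|\nu_n\|\to\frac{192}{193}\|\mu_k\|$. Adding the endpoints of
the arcs $U_n$ can only increase the entropy, so
\[
\limsup_n\kappa\big(\Gamma\setminus(F_k\cup G_n)\big)
\le\kappa(\Gamma\setminus F_k)+\tfrac8{193}\|\mu_k\| .
\]
If $f_n\in I_{\nu_n}$ and $\|f_n\|_A\le1$, then by (ii) every $w^*$ cluster
point of $(f_n)$ lies in $I_{\mu_k}$, and so annihilates $\psi_k$. By
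\eqref{distance}, $\dist(\psi_k,M_{\nu_n})\to0$. We may therefore take
$F_{k+1}=F_k\cup G_n$ and $\mu_{k+1}=\nu_n$ for a large $n$.

The entropies are bounded, so the closure $F$ of $\bigcup F_k$ is a Carleson
subset of $E$. The $\psi_k$ converge to some $\psi\in PF^-$ of norm at least
$1/2$. On $\Gamma\setminus F$ we have
\[
|S_{\mu_k}-1|\le C\|\mu_k\|d^{-1},\qquad|S_{\mu_k}'|\le C\|\mu_k\|d^{-2}.
\]
Let $\phi\in A^+\cap C^\infty$ vanish to infinite order on $F$. Then
$\phi S_{\mu_k}\to\phi$ in $C^1(\Gamma)$, and hence in $A^+$. Since
$\phi S_{\mu_k}\in I_{\mu_k}$, we get
$\langle\phi,\psi\rangle=\lim\langle\phi S_{\mu_k},\psi_k\rangle=0$. Thus
$\psi\perp J_0^+(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{suff}, (c) implies (a) and (d). Clearly (a) implies (b).
Suppose that (b) or (d) holds. Then $J_0^+(F)$ is $w^*$-dense for every
Carleson set $F\subseteq E$, by Theorem~\ref{conv} in the first case and by
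Lemma~\ref{dual} in the second. By Theorem~\ref{large}, $E$ is a countable
union of Carleson sets. This gives (c).
\end{proof}

\section{Applications}

Theorem~\ref{main} shows at once that a closed set covered by countably many
Bennett--Gilbert sets is again a Bennett--Gilbert set.

A closed set $E$ is \emph{porous} if there is $c>0$ such that every arc $L$
contains an arc of length $c|L|$ disjoint from $E$. The sets $E_\xi$ are
porous. For porous sets the criterion takes a simpler form.

\begin{theorem}\label{porous}
A porous closed set $E$ is a Bennett--Gilbert set if and only if it supports
no nonzero distribution $S$ such that $\hat S(n)\to0$ as $n\to-\infty$.
\end{theorem}

\begin{proof}
We may assume that $E\ne\emptyset$. Iterating the definition gives $\eta>0$
such that $m\{\zeta\in L:d(\zeta)\le t|L|\}\le Ct^\eta|L|$ for all arcs $L$
and all $t>0$. So the mean of $\log(\pi/d)$ over $L$ is at most
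$\log(1/|L|)+C$. Therefore $E$ is a Carleson set, and the Poisson integral of
$\log(\pi/d)$ at $z$ is at most $C\log(2/(1-|z|))$.

Let $0\ne\Psi\in X(E)$. Since $\Psi|_D\in N^+$, this bound and \eqref{growth}
show that $|\Psi(z)|\le C(1-|z|)^{-C}$ in $D$. So $\Psi$ has boundary
distributions from both sides. Their difference is supported by $E$, and its
coefficients of negative index are, up to sign, the $c_n$. It is the required
distribution.

Conversely, given $S$, put $\psi=P_-S\in PF^-$. We have $\psi\ne0$, since a
nonzero distribution without negative frequencies cannot vanish on an arc.
Since $gS=0$, we have $g\psi=-gP_+S\in PM^+$. By Lemma~\ref{dual},
$X(E)\ne\{0\}$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pisot}]
Put $\alpha=1/\xi$. If $\alpha$ is not a Pisot number, the Fourier
coefficients of the Cantor--Lebesgue measure on $E_\xi$ tend to zero, by
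Salem's theorem \cite{Sa}. By the preceding proof $J_0^+(E_\xi)$ is not
$w^*$-dense, and Theorem~\ref{conv} applies.

Now let $\alpha$ be a Pisot number of degree $q$, with conjugates
$\alpha_1=\alpha,\alpha_2,\dots,\alpha_q$. We begin with a version of the
geometric argument of Salem and Zygmund (see \cite{Sa}). Put
$\bv_l=(1,\alpha_l,\dots,\alpha_l^{q-1})$, $\bv=\bv_1$, and
\[
\bn_k=\sum_{l=1}^q\alpha_l^k\bv_l=\alpha^k\bv+\bw_k\in\mathbb Z^q
\qquad(k\ge0).
\]
The $\bw_k$ lie in a hyperplane $V$ of $\mathbb R^q$ transversal to $\bv$, and
$\sum|\bw_k|<\infty$. Let $\Lambda\subseteq[0,1]$ be the null set of all sums
$(\alpha-1)\sum_{j\ge1}\epsilon_j\alpha^{-j}$, so that
$E_\xi=\exp(2\pi i\Lambda)$. For $x\in\Lambda$ we have
$\alpha^kx=x'+\sum_{j=0}^kc_j\alpha^j$ with $x'\in\Lambda$ and
$c_j\in\{0,\pm1\}$. Hence
\[
x\bn_k\equiv x'\bv+x\bw_k-\sum_{j=0}^kc_j\bw_j\pmod{\mathbb Z^q}.
\]
The right side lies in the compact null set $\Lambda\bv+B$, where $B$ is a
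fixed closed ball of $V$. Write $z^{\bn}=(z^{n_1},\dots,z^{n_q})$. We conclude
that there is a compact set $Y\subsetneq\Gamma^q$ such that $z^{\bn_k}\in Y$
for all $z\in E_\xi$ and all $k$.

Choose a real trigonometric polynomial on $\Gamma^q$ which has mean zero and
is negative on $Y$. Since $\bj\cdot\bv\ne0$ for $0\ne\bj\in\mathbb Z^q$, it is
the real part of a trigonometric polynomial $p$ with spectrum in
$\{\bj\cdot\bv>0\}$. Let $P$ be a partial sum of the series for $e^p$, long
enough that $|P|<1$ on $Y$. The spectrum of $P-1$ is a finite subset of the
same half space. So there is $C_1$ with the following property: for each large
$N$ some $k$ satisfies $|\bn_k|\le C_1N$ and $\bj\cdot\bn_k\ge2N$ for all $\bj$
in this spectrum. The last inequality then holds on the spectrum of $P^M-1$,
for every $M\ge1$.

Let $S$ be a distribution supported by $E_\xi$, and suppose that
$\delta(N)=\sup_{n\le-N}|\hat S(n)|$ tends to $0$. There is $s\ge0$ such that
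$\mu(N)=\sup_{n\le N}|\hat S(n)|=O(N^s)$. Put
\[
\mu^*(N)=\sup_{t\ge1}t^{-s}\mu(tN)<\infty .
\]
Let $\chi\in C^\infty(\Gamma^q)$ equal $1$ near $Y$, with $|P|<1$ on its
support. Then $\chi P^M\to0$ in $C^\infty$. Fix $M$ so that $R=\chi P^M$
satisfies $\sum_{\bj}|\hat R(\bj)|(1+C_1|\bj|)^s\le1/2$. Since
$\chi(z^{\bn_k})=1$ near $E_\xi$,
\[
S=(1-P^M)(z^{\bn_k})\,S+R(z^{\bn_k})\,S .
\]
Taking the coefficients of index $n\le N$, we obtain for all large $N$
\[
\mu(N)\le C_2\,\delta(N)+\tfrac12\mu^*(N),
\]
where $C_2$ is the sum of the moduli of the coefficients of $1-P^M$. Replace
$N$ by $tN$, multiply by $t^{-s}$, and use $t^{-s}\mu^*(tN)\le\mu^*(N)$. This
gives $\mu^*(N)\le C_2\delta(N)+\frac12\mu^*(N)$. Hence
$\mu(N)\le2C_2\delta(N)\to0$. As $\mu$ is nondecreasing, $S=0$. By
Theorem~\ref{porous}, $E_\xi$ is a Bennett--Gilbert set.
\end{proof}

\end{document}
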